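# Binary forms with the same value set: a short proof for all automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry and Koymans classified the pairs of inequivalent binary forms of degree at least 3 that take the same values on $\mathbb Z^2$. Their proof uses deep bounds for rational points on surfaces, followed by a case analysis that runs through three papers and is partly computer-assisted. We give a short proof of the whole classification. It treats all automorphism groups at once, and its only non-elementary inputs are Thue's approximation theorem and the prime ideal theorem.

## 1. Introduction

Fix $d\ge 3$. A *form* is a binary form of degree $d$ with rational coefficients and nonzero discriminant. We write $F\sim G$ if $G=F\circ\gamma$ for some $\gamma\in \mathrm{GL}_2(\mathbb Z)$, and put
$$\operatorname{Isom}(F,G)=\{\rho\in \mathrm{GL}_2(\mathbb Q): F\circ\rho=G\},\qquad \operatorname{Aut}F=\operatorname{Isom}(F,F).$$

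**Theorem 1 (Fouvry–Koymans).** *Let $F_1,F_2$ be forms with $F_1(\mathbb Z^2)=F_2(\mathbb Z^2)$ and $F_1\not\sim F_2$. Then $3$ divides $|\operatorname{Aut}F_1|$. After possibly interchanging the indices, there are forms $G_i\sim F_i$ such that*
$$G_2(X,Y)=G_1(X,2Y)\quad\text{and}\quad\{\sigma\in\operatorname{Aut}G_1:\sigma^3=1\}\subseteq \mathrm{GL}_2(\mathbb Z).$$

This is [FK1, Theorem 1.5] without its restriction (C1) on $\operatorname{Aut}F_1$. The second alternative stated there, $G_1(X,2Y)=G_2(2X,2Y)$, is obtained by interchanging both the indices and the variables.

### Previous work

There are ten possible automorphism groups up to conjugacy. Seven are treated in [FK1], the group $\mathbf D_4$ in [FK2], and $\mathbf D_3,\mathbf D_6$ in [FK3]. The analogue for positive definite quadratic forms is due to Delone and was rediscovered by Watson; see [FK1, §1].

The proof of Fouvry and Koymans, the only one I know of, has two stages. The first turns equality of value sets into coverings of $\mathbb Z^2$ by lattices. It uses:

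- Salberger's bound for rational points on surfaces [Sa];
- counting theorems of Stewart–Xiao [SX] and Fouvry–Waldschmidt [FW];
- bounds of Evertse and Bombieri–Schmidt [BS] for Thue equations;
- the description of the lines on the surface $F_1=F_2$ [BoSa].

The second stage analyses the coverings group by group. In [FK3] this requires a computer enumeration of coverings by up to six lattices. Cremona and Koymans [CK] have since given a systematic treatment of that enumeration.

### What is new

We keep the two stages and replace the argument in each. Theorem 1 follows quickly from the two propositions below. A *lattice* is the $\mathbb Z$-span of a basis of $\mathbb Q^2$, and $\Gamma L$ denotes the union $\bigcup_{\gamma\in\Gamma}\gamma L$.

**Proposition A.** *Let $F,G$ be forms with $G(\mathbb Z^2)\subseteq F(\mathbb Z^2)$. For every $v\in\mathbb Z^2$ there is $\rho\in\operatorname{Isom}(F,G)$ with $\rho v\in\mathbb Z^2$.*

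**Proposition B.** *Let $\Gamma\subset \mathrm{GL}_2(\mathbb Q)$ be a finite group, and let $L,L'$ be lattices with $\Gamma L=\Gamma L'$. After replacing $L'$ by $\gamma L'$ for some $\gamma\in\Gamma$, and then possibly interchanging the two lattices, one of the following holds:*

- *$L'=L$;*
- *$L'$ has index $2$ in $L$, and some element of order $3$ in $\Gamma$ stabilises $L$.*

For equal value sets, Proposition A is [FK1, Lemma 2.4 and Proposition 9.1]. Our proof uses none of the results listed above. It does not count represented integers, and looks only at the values of $G$ on one well-chosen progression.

Proposition B replaces the case analyses of all three papers. The idea is to work in the lattice generated by $\Gamma L$, where the problem reduces to comparing two indices.

Some of the techniques have known sources. Lattices on which a form is divisible by a given integer are a standard tool for Thue equations, as in [BS]. Obtaining a second equation from the size of the coefficients is the idea of Heath-Brown's [HB, Theorem 4]. Lemma 2 is Dörge's divided-difference argument [D], made uniform in the manner of Bombieri and Pila [BP]. Hooley [Ho] proved a relative of Proposition A for irreducible cubic forms.

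### Standard facts

Besides Bézout's theorem for plane curves, we use two classical theorems.

**(T)** (Thue [T].) Let $\alpha$ be algebraic of degree at most $d$, and let $\varepsilon>0$. Then $|x-\alpha y|\gg_{\alpha,\varepsilon}|y|^{-d/2-\varepsilon}$ for all integers $x,y$ with $y\ne0$ and $x\ne\alpha y$.

**(P)** (Landau's prime ideal theorem [L].) The number of primes up to $x$ that split completely in a Galois number field $K$ is asymptotic to $x/([K:\mathbb Q]\log x)$.

We also use two elementary remarks.

**(E1)** The set $\operatorname{Isom}(F,G)$ is finite. Indeed, each element maps the $d\ge3$ roots of $G$ in $\mathbb P^1(\mathbb C)$ to those of $F$, and this bijection determines it up to sign.

**(E2)** A finite subgroup of $\mathrm{GL}_2(\mathbb Q)$ preserves a positive definite quadratic form. Hence its elements of determinant $-1$ are reflections, and the others form a cyclic group of rotations. Since traces are integers, this cyclic group has order $1,2,3,4$ or $6$. In particular there are at most three rotations up to sign.

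## 2. Proof of Proposition B

Let $\Omega$ be the lattice generated by $\Gamma L=\Gamma L'$. It is $\Gamma$-stable. A vector is *primitive* if it belongs to a basis of $\Omega$. For primitive $z$ we have $\Omega/\mathbb Zz\cong\mathbb Z$, so:

$(*)$ *A primitive vector lies in exactly one sublattice of $\Omega$ of each index.*

By elementary divisors, $\Omega$ has a basis $x,y$ such that $L=\mathbb Z\,cx+\mathbb Z\,cly$ with integers $c,l\ge1$. Then $\Gamma L\subseteq c\Omega$, so $c=1$. Thus $x\in L\subseteq\Gamma L'$, and after replacing $L'$ by some $\gamma L'$ we have $x\in L'$. Put
$$L_n=\mathbb Zx+\mathbb Z\,ny,\qquad U_n=\Gamma L_n .$$
Then $L=L_l$, and $L'=L_m$ for some $m$ by $(*)$. The hypothesis says that $U_l=U_m$.

For $k\ge1$ we have $\{z\in\Omega:kz\in L_n\}=L_{n/\gcd(n,k)}$. Taking the union over $\Gamma$ gives
$$\{z\in\Omega: kz\in U_n\}=U_{n/\gcd(n,k)}.\tag{1}$$

**Claim.** *If $U_n=\Omega$, then $n\le2$.*

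Suppose that $\Gamma$ contains a reflection. It fixes a primitive vector, which lies in some $\gamma L_n$, so by $(*)$ it stabilises $\gamma L_n$. Hence, whether or not there is a reflection, the rotations act transitively on the orbit of $L_n$. By (E2) this orbit has at most three members. One of them therefore contains two of the four vectors $x,\ y,\ x+y,\ x-y$. Any two of these generate a sublattice of index at most $2$, which proves the claim.

Now suppose that $U_i=U_j$. Applying (1) with $k=i$ gives $\Omega=U_{j/\gcd(i,j)}$, so $j/\gcd(i,j)\le2$. By symmetry,
$$U_i=U_j\quad\Longrightarrow\quad j/i\in\{\tfrac12,1,2\}.\tag{2}$$

If $m=l$, then $L'=L$. Otherwise we may assume $m=2l$, so that $L'$ has index $2$ in $L$. If $l$ were even, (1) with $k=2$ would turn $U_l=U_{2l}$ into $U_{l/2}=U_l$. Then $U_{l/2}=U_{2l}$, contrary to (2). So $l$ is odd.

The three vectors
$$x,\qquad x+ly,\qquad 2x+ly$$
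are therefore primitive, and any two of them generate $L$. Each lies in some $\gamma L'\subset\gamma L$, and then $\gamma L=L$ by $(*)$. No proper sublattice of $L$ contains two of them, so the three lattices $\gamma L'$ obtained are distinct. They are thus the three sublattices of index $2$ in $L$, and the stabiliser of $L$ in $\Gamma$ permutes them transitively. This stabiliser has order divisible by $3$, so it contains an element of order $3$. ∎

## 3. Integer points on a curve

**Lemma 2.** *Fix integers $D,k\ge1$ and put $\eta=1/(k(k+1))$. Let $P\in\mathbb R[T,Y]$ be nonzero of degree at most $D$, and let $M\ge2$. For all but $O_{D,k}(M^{1-\eta})$ integers $t\in[1,M]$, every integer $y$ with*
$$P(t,y)=0,\qquad |y|\le M^{k-1}$$
*equals $h(t)$ for some $h\in\mathbb R[T]$ such that $Y-h(T)$ divides $P$.*

*Proof.* Treating the factors separately, we may assume that $P$ is irreducible over $\mathbb R$, involves $Y$, and is not a constant multiple of any $Y-h(T)$. We show that there are then $O(M^{1-\eta})$ integer points in the given range.

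By Bézout's theorem, $P_Y$ vanishes at $O(1)$ points of the curve $P=0$. We may assume that the curve has other real points. Near each of them it is the graph of a smooth function $f$, which is not a polynomial. Implicit differentiation gives $f^{(k)}=Q/P_Y^{2k-1}$ along the graph, where $Q$ is a polynomial of degree $O(1)$ depending only on $P$ and $k$. It follows that $P$ divides none of
$$P_Y,\qquad Y\pm M^{k-1},\qquad Q,\qquad Q\pm M^{-1/2}P_Y^{2k-1}.$$
By Bézout's theorem these have $O(1)$ zeros on the curve. Delete the abscissae of those zeros from $(1,M)$, leaving $O(1)$ open intervals.

Over each such interval $I$, the part of the curve with $|y|\le M^{k-1}$ consists of at most $D$ graphs of smooth functions $f:I\to\mathbb R$. For $t_0<\dots<t_k$ in $I$, the mean value theorem for divided differences gives
$$\Delta:=\sum_{i=0}^k\frac{f(t_i)}{\prod_{j\ne i}(t_i-t_j)}=\frac{f^{(k)}(\xi)}{k!}\quad\text{for some }\xi\in I.$$
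Each graph falls under one of two cases.

- *$|f^{(k)}|>M^{-1/2}$ throughout $I$.* Taking the $t_i$ with equal spacing $|I|/(k+1)$ gives $M^{-1/2}\ll M^{k-1}|I|^{-k}$. Hence $|I|\ll M^{1-1/(2k)}\le M^{1-\eta}$.

- *$0<|f^{(k)}|<M^{-1/2}$ throughout $I$.* If the points $(t_i,f(t_i))$ are integral, then $\Delta\prod_{i<j}(t_j-t_i)$ is a nonzero integer. Hence $(t_k-t_0)^{k(k+1)/2}>M^{1/2}$, that is, $t_k-t_0>M^\eta$.

In both cases the graph has $O(M^{1-\eta})$ integer points. ∎

## 4. Proof of Proposition A

We shall find a short progression $a+tb$ on which $G$ is divisible by a large squarefree number $q$. The solutions $w_t$ of $F(w_t)=G(a+tb)$ then lie in a few lattices of index $q$. This forces many of the points $(t,w_t)$ onto a curve, and hence onto a line. The line gives $\rho$.

Multiplying both forms by the same integer, assume that they have integer coefficients. By (E1) there is an integer $N\ge1$ such that $N\rho$ is integral for all $\rho\in\operatorname{Isom}(F,G)$. (We do not yet know that this set is nonempty.) Implied constants depend only on $F$, $G$ and $N$, and $|\cdot|$ is the Euclidean norm.

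Call a prime $p$ *good* if it exceeds $N$, divides neither discriminant, and splits completely in the splitting field of $G$. For such $p$ we have $G=\ell_1\cdots\ell_d$, with linear forms $\ell_i$ over $\mathbb Z_p$ that are pairwise independent modulo $p$. By (P) there is a constant $C$ such that $[x,Cx]$ contains two good primes for every $x\ge1$.

From now on $p$ is a sufficiently large good prime.

### Step 1. The progression

The lattice $\{u\in\mathbb Z^2:\ell_1(u)\equiv0 \bmod p\}$ has index $p$. Take a reduced basis $e_1,e_2$, so that $|e_1|\le|e_2|$ and $|e_1||e_2|\le2p$. To balance the two lengths, choose a good prime $r\ne p$ with
$$|e_2|/|e_1|\le r\le C|e_2|/|e_1|,$$
and put $q=pr$. Then $q\ll p^2$ and $|e_2|^2\le r|e_1||e_2|\le2q$.

The vectors $e_1,e_2$ form a basis modulo $r$, and $G$ has more than one zero in $\mathbb P^1(\mathbb F_r)$. So $r\mid G(se_1+e_2)$ for some integer $0\le s<r$. The vectors
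$$u_1=re_1,\qquad u_2=se_1+e_2$$
have length $O(\sqrt q)$ and span a lattice of index $q$ on which $G$ is divisible by $q$.

Since $\gcd(q,N)=1$, we can choose $1\le n_1,n_2\le N$ such that $a=n_1u_1+n_2u_2$ is congruent to $v$ modulo $N$. Put $b=Nu_1$ and $g(T)=G(a+Tb)$. For all integers $t\ge1$,
$$a+tb\equiv v \pmod N,\qquad q\mid g(t),\qquad |g(t)|\ll (t\sqrt q)^d.\tag{3}$$

We also claim that, for $\lambda\in\mathbb Q^*$,
$$\lambda g\in\mathbb Z[T]\quad\Longrightarrow\quad \lambda g\text{ has a coefficient of size}\gg p^{1/(2d-2)}.\tag{4}$$
Indeed, $p$ divides $\det(a,b)=\pm n_2Nq$ exactly once, so $a$ and $b$ span the line $\ell_1=0$ modulo $p$. Therefore $\ell_2(Xa+Yb)$ and $\ell_3(Xa+Yb)$ are nonzero and proportional modulo $p$. By Gauss's lemma their product divides the integral form $\lambda G(Xa+Yb)$ over $\mathbb Z_p$. The discriminant of this form is thus a nonzero multiple of $p$. It is also a polynomial of degree $2d-2$ in the coefficients of $\lambda g$, which proves (4).

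### Step 2. Many preimages have small mutual determinants

Factor $F=m_1\cdots m_d$ into complex linear forms and put $\mu(w)=\min_i|m_i(w)|$. Any two factors are independent, so all but the smallest are $\gg|w|$. Hence
$$|F(w)|\gg\mu(w)|w|^{d-1}.$$
If $w\in\mathbb Z^2$ and $F(w)\ne0$, then $|w|^{-d/2-1/6}\ll\mu(w)\ll|w|$, the lower bound being (T). Since $d\ge 3$, these two bounds give respectively
$$|w|\ll|F(w)|^3\qquad\text{and}\qquad \mu(w)|w|\ll|F(w)|^{2/d}.$$

Put $M=p^{1/(8d^3)}$. For each integer $t\in[1,M]$, other than the at most $d$ roots of $g$, the hypothesis provides $w_t\in\mathbb Z^2$ with $F(w_t)=g(t)$. By (3) and $q\ll p^2$, there is an integer $k$, depending only on $d$, such that
$$1\le |w_t|\le M^{k-1},\qquad \mu(w_t)|w_t|\ll qM^2.\tag{5}$$

The zeros of $F$ in $\mathbb F_p^2$ are covered by $d$ lines through the origin, and likewise in $\mathbb F_r^2$. Since $q\mid F(w_t)$, we can assign to each $t$ the following data:

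- one of these lines modulo $p$, and one modulo $r$, containing $w_t$;
- an index $j$ with $|m_j(w_t)|=\mu(w_t)$;
- the integer $\lfloor\log_2|w_t|\rfloor$.

There are $O(\log M)$ possibilities, so the data are constant on a set $S$ of $\gg M/\log M$ values of $t$.

Let $w,w'$ be any two of the vectors $w_t$ with $t\in S$. They lie on a common line modulo $p$ and modulo $r$, so $q\mid\det(w,w')$. For $i\ne j$, this determinant is a constant multiple of $m_j(w)m_i(w')-m_j(w')m_i(w)$. As $|w|$ and $|w'|$ differ by a factor of at most $2$, it is $O(\mu(w)|w|+\mu(w')|w'|)$. By (5),
$$\det(w,w')/q\ \text{ is an integer of size } O(M^2).\tag{6}$$

### Step 3. A second equation

Write $W=(W_1,W_2)$. The points $(t,w_t)$ with $t\in S$ are zeros of
$$\Phi(T,W)=g(T)-F(W).$$
We show that they are also zeros of a nonzero $\Psi\in\mathbb Q[T,W]$ of degree at most $d$ that is not proportional to $\Phi$.

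If all these $w_t$ are proportional to one of them, say $w$, take $\Psi=\det(W,w)$. Otherwise choose independent $w,w'$ among them and use the coordinates
$$y_1=\det(W,w)/q,\qquad y_2=\det(W,w')/q.$$
The $2d+2$ polynomials
$$T^i,\qquad y_1^iy_2^{d-i}\qquad(0\le i\le d)$$
are linearly independent. By (6), their values at our points are integers of size $O(M^{2d})$.

Requiring a linear combination of them to vanish at all our points is a homogeneous linear system in $2d+2$ unknowns. It has a nonzero solution, given by $\Phi$. By Cramer's rule it has a nonzero integer solution with entries $O(M^{2d(2d+1)})$. Let $\Psi$ be the corresponding polynomial.

If $\Psi=\lambda\Phi$, then $\lambda g(T)=\Psi(T,0)$ has integer coefficients of size
$$O\big(M^{2d(2d+1)}\big)=O\big(p^{(2d+1)/(4d^2)}\big).$$
This contradicts (4) for large $p$, because $(2d+1)(2d-2)<4d^2$. So $\Psi$ is as required.

### Step 4. The line

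The projective closure of $\Phi=0$ is the surface $G(Xa+Tb)=F(W)$. It is nonsingular, because neither form has a repeated factor. So $\Phi$ is irreducible, and hence coprime to $\Psi$. Their resultants with respect to $W_2$ and $W_1$ are nonzero polynomials $P_1(T,W_1)$ and $P_2(T,W_2)$, of degree at most $D=2d^2$, that vanish at our points.

Apply Lemma 2 to $P_1$ and $P_2$, using (5). It excludes $o(M/\log M)$ values of $t$ and leaves at most $D$ polynomials for each coordinate. So there is a pair $h=(h_1,h_2)$ of polynomials of degree at most $D$ such that
$$w_t=h(t)\quad\text{for}\gg M/\log M\text{ values of }t\in S.$$
For large $p$ there are more than $dD$ such values. Hence $h$ has rational coefficients, and $F(h(T))=g(T)$ identically.

Let $e=\max(\deg h_1,\deg h_2)$. None of the factors $m_i(h(T))$ of $g$ is zero. At most one has degree less than $e$, since the $m_i$ are pairwise independent. Therefore $(d-1)e\le d$, and so $e\le1$.

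Write $h(T)=a'+Tb'$, and let $\rho$ be the rational matrix with $\rho a=a'$ and $\rho b=b'$. Homogenising $F(a'+Tb')=G(a+Tb)$ gives $F\circ\rho=G$. Since $G$ has nonzero discriminant, $\rho$ is invertible. Thus $\rho\in\operatorname{Isom}(F,G)$, and $N\rho$ is integral.

Finally, $\rho(a+tb)=w_t\in\mathbb Z^2$ for some $t$, while $a+tb\equiv v\pmod N$. Hence $\rho v\in\mathbb Z^2$. ∎

## 5. The classification

**Proof of Theorem 1.** By Proposition A, $F_2=F_1\circ\rho$ for some $\rho\in \mathrm{GL}_2(\mathbb Q)$. Put $\Gamma=\operatorname{Aut}F_1$, which is finite by (E1). Then
$$\operatorname{Isom}(F_1,F_2)=\Gamma\rho,\qquad \operatorname{Isom}(F_2,F_1)=\rho^{-1}\Gamma.$$
Proposition A, applied in both directions, gives $\rho\mathbb Z^2\subseteq\Gamma\mathbb Z^2$ and $\mathbb Z^2\subseteq\Gamma\rho\mathbb Z^2$. Thus
$$\Gamma\mathbb Z^2=\Gamma\rho\mathbb Z^2.$$

A lattice with basis $u,u'$ gives a form $F_1(Xu+Yu')$, whose equivalence class depends only on the $\Gamma$-orbit of the lattice. The lattices $\mathbb Z^2$ and $\rho\mathbb Z^2$ give the classes of $F_1$ and $F_2$, so they lie in different orbits. By Proposition B these two classes come, in some order, from a lattice $L$ and a sublattice $L'$ of index $2$, where $L$ is stable under some $\sigma\in\Gamma$ of order $3$. In particular $3$ divides $|\Gamma|$.

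Choose a basis $u,u'$ of $L$ such that $u,2u'$ is a basis of $L'$. The two classes are represented by $H(X,Y)=F_1(Xu+Yu')$ and $H(X,2Y)$. The group $\operatorname{Aut}H$ is $\Gamma$ written in the basis $u,u'$, and in this basis $\sigma$ lies in $\mathrm{GL}_2(\mathbb Z)$. By (E2), the only elements of $\Gamma$ with cube $1$ are $1,\sigma,\sigma^2$. So we may take $G_1=H$ and $G_2=H(X,2Y)$. ∎

For completeness we derive the explicit criterion, largely following [FK1, §§3–4]. Call a form *extraordinary* if some inequivalent form has the same value set.

**Corollary 3.** *A form $F$ is extraordinary if and only if it has an automorphism $\sigma$ of order $3$ such that $2\sigma$ is integral. In that case the forms with value set $F(\mathbb Z^2)$ make up exactly two classes. These are the classes of $H$ and $H(2X,Y)$, for a form $H$ with an integral automorphism of order $3$.*

*Proof.* Suppose that $\sigma\in\operatorname{Aut}F$ has order $3$ and stabilises a lattice $L$. Since $\sigma^2+\sigma+1=0$, it fixes no nonzero vector of $L/2L$. So it permutes cyclically the three sublattices of index $2$, which cover $L$. Hence $F(L')=F(L)$ for each such sublattice $L'$. The forms given by $L$ and $L'$ are inequivalent, because their discriminants differ by the factor $2^{d(d-1)}$.

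Together with Theorem 1, this shows that $F$ is extraordinary exactly when some $\sigma\in\operatorname{Aut}F$ of order $3$ stabilises a lattice containing $\mathbb Z^2$ with index at most $2$. In that case $2\sigma$ is integral. Conversely, if $2\sigma$ is integral, then it is singular modulo $2$, since its determinant is $4$. The $\sigma$-stable lattice $\mathbb Z^2+\sigma\mathbb Z^2$ then contains $\mathbb Z^2$ with index at most $2$.

By Theorem 1, the discriminants of two inequivalent forms with the same value set have ratio $2^{\pm d(d-1)}$. This cannot hold for all three pairs among three forms, so there are exactly two classes. They are those of $H$ and $H(X,2Y)$, and $H(X,2Y)\sim H(2X,Y)$ by the cyclic permutation above. ∎

If $2\sigma$ is integral, its trace and determinant are even, so modulo $2$ it is one of
$$\begin{pmatrix}0&0\\0&0\end{pmatrix},\quad\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
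These are the four cases of [FK1, Corollary 1.2]. Thus Corollary 3 recovers Corollaries 1.2–1.4 of [FK1], together with their counterparts in [FK2] and [FK3].
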